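\documentclass{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ac}{\mathrm{ac}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Flatness by holonomy and subharmonicity of direct images]
{Flatness by holonomy and subharmonicity of direct images: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

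\section{Introduction and main results}

\noindent A Hermite-Einstein metric on a sheaf of degree zero severely
constrains the positively curved singular metrics on its tautological line
bundle. In this note we use this rigidity to give a short proof of the flatness
criterion of Campana-Cao-P\u aun \cite{CCP19}, under weaker hypotheses. We also
give a short, independent proof of their subharmonicity theorem for direct
images. The application to foliations comes first.
\smallskip

\noindent Pereira and Touzet \cite{PeTou} expect that a stable foliation with
$c_1=0$ and $c_2\neq0$, on a manifold whose canonical bundle is
pseudo-effective, has algebraic leaves. The case settled in
\cite[Thm 1.1]{CCP19} is contained in the next statement. Chern classes are
taken with real coefficients, and $\wh\Sym^k$ is the reflexive hull of $\Sym^k$.

\begin{thm}\label{fol}
Let $X$ be a projective manifold with a K\"ahler form $\omega$, and let
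$\cF\subset T_X$ be a holomorphic foliation. Suppose that
\begin{enumerate}
\item[(i)] $c_1(\cF)=0$ and $c_2(\cF)\neq 0$;
\item[(ii)] $\wh\Sym^k\cF^\star$ is $\omega$-stable for some $k\geq 2$.
\end{enumerate}
Then $\cF$ has algebraic leaves.
\end{thm}

\noindent This is a consequence of the flatness criterion, which is our main
result. Given a reflexive sheaf $\cF$ on $X$, choose a smooth modification
$\pi:\wh X\to X$ such that $E:=\pi^\star\cF/\mathrm{torsion}$ is locally free.
We write $\P(E)$ for the bundle of lines in $E$, and $\O(1)$ for the dual of its
tautological subbundle.

\begin{thm}\label{main}
Let $\cF$ be a reflexive sheaf of rank $r$ on a compact K\"ahler manifold
$(X,\omega)$ of dimension $n$. Suppose that
\begin{enumerate}
\item[(i)] $c_1(\cF)\cdot[\omega]^{n-1}=0$;
\item[(ii)] $\wh\Sym^k\cF^\star$ is $\omega$-stable for some $k\geq 2$.
\end{enumerate}
If $\O(1)$ is pseudo-effective on $\P(E)$, then $\cF$ is a Hermitian flat vector
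bundle.
\end{thm}

\noindent In \cite[Thm 1.2]{CCP19} one assumes $c_1(\cF)=0$ and $k\geq r+1$, or
$k\geq r$ when $X$ is projective. Both cases are covered, because (ii) is
automatic for $r=1$. The bound $k\geq2$ is optimal, cf.\ Section \ref{comments}.
\smallskip

\noindent For projective varieties, criteria of this type were proved by Druel
\cite{Dr18} in small rank and by H\"oring-Peternell \cite{HP19} when all the
symmetric powers are stable. Langer \cite{Lan26} recently showed that the second
symmetric power is enough in the theorem of \cite{HP19}. These works allow $X$ to
be singular. They study restricted base loci, and \cite{Lan26} also uses the
determination of the possible holonomy groups, cf.\ \cite{BK08}. In the K\"ahler
case, the proof in \cite{CCP19} rests on multiplier ideals and on Theorem
\ref{sub} below. Cao-Deng-Matsumura \cite{CDM26} develop that method for stable
sheaves which are pseudo-effective in a stronger sense.

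\noindent Our proof of Theorem \ref{main} needs none of these tools. Its only
deep input is the theorem of Bando-Siu. The closest earlier argument is
Demailly's holonomy principle \cite[Appendix]{CDP15}, which is the locally free
case of our Lemma \ref{parallel}. What we add is its extension to reflexive
sheaves, and the passage from there to flatness.
\medskip

\noindent Although Theorem \ref{main} no longer depends on it, the
subharmonicity theorem \cite[Thm 1.3]{CCP19} has other uses, and it has a short
proof as well.

\begin{thm}\label{sub}
Let $p:Y\to X$ be a proper, surjective, locally projective holomorphic map of
K\"ahler manifolds. Let $\omega$ be a Hermitian metric on $X$ and $n=\dim X$.
Consider a line bundle $L$ on $Y$ with a singular metric $h_L$ such that
\begin{equation}\label{hyp}
\Theta_{h_L}(L)\geq0,\qquad
\Theta_{h_L}(L)\wedge p^\star\omega^{n-1}\geq\ep_0\,p^\star\omega^n
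\end{equation}
for some $\ep_0>0$. Let $h_{Y/X}$ be the $L^2$ metric on
$\cE:=p_\star\big((K_{Y/X}+L)\otimes\cI(h_L)\big)$, and let $r$ be the rank of
$\cE$. Then
\[
\Theta_{\det h_{Y/X}}(\det\cE)\wedge\omega^{n-1}\geq r\ep_0\,\omega^n .
\]
\end{thm}

\noindent It is enough to have \eqref{hyp} in the sense of weakly positive
currents. For bounded weights on a product, related results are due to Wu
\cite{Wu20,Wu25}.
\medskip

\noindent{\bf Organization of the paper.} Section 2 states the known results
that we use. Theorems \ref{main} and \ref{fol} are proved in Section 3, along the
following lines. We compare a positively curved metric on $\O(1)$ with the one
induced by the Hermite-Einstein metric. An integration by parts shows that their
ratio is invariant under parallel transport. At a point $[v]$ where it is
extremal, the form $\langle\Theta v,v\rangle$ has a sign and zero trace, so it
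vanishes. It therefore vanishes on a whole holonomy orbit, and Schur's lemma
gives $\Theta=0$.

\noindent Section 4 contains the proof of Theorem \ref{sub}. Instead of
regularizing $h_L$ and exhausting the fibers by Stein domains, we apply the $L^2$
estimate once, on the total space, with a Gaussian weight on the base. Section 5
comments on the hypotheses of Theorem \ref{main}.

\section{Hermite-Einstein metrics and $L^2$ metrics}

\noindent Manifolds are connected. We set $\ddc=i\partial\dbar$, and curvature
forms $\Theta$ include the factor $i$. Let $Z$ be an analytic subset of
codimension at least two in a complex manifold. We use freely that psh functions
and sections of reflexive sheaves extend across $Z$, and that removing $Z$ does
not change the fundamental group.

\subsection{Stable sheaves of degree zero}

\begin{thm}[{\cite[Thms 2 and 3]{BS94}}]\label{BS}
Let $\cF$ be a stable reflexive sheaf of degree zero on a compact K\"ahler
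manifold $(X,\omega)$. On the open set where it is locally free, $\cF$ has a
smooth Hermitian metric $h$ with $\Theta_h\wedge\omega^{n-1}=0$. Moreover, the
$h$-norm of any local holomorphic section of $\cF$ or $\cF^\star$ is locally
bounded, also near the singular points of $\cF$.
\end{thm}

\noindent Let $Z\subset X$ be an analytic set of codimension at least two which
contains the singular points of $\cF$. We put $X_0:=X\setminus Z$ and
$F:=\cF|_{X_0}$, and we let $p:P:=\P(F)\to X_0$ be the projection. The Chern
connection of $h$ splits $T_P$ into horizontal and vertical parts. Accordingly,
the curvature $\eta$ of the metric induced by $h$ on $\O(1)$ is
\[
\eta=\eta_V+\eta_H,\qquad
\eta_H([v])=-\,p^\star\frac{\langle\Theta_hv,v\rangle}{|v|^2},
\]
where $\eta_V$ is the Fubini-Study form on vertical vectors and is zero on
horizontal ones, cf.\ \cite[Ch.~V, \S15]{Dem}. The Hermite-Einstein equation
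says that $\eta_H\wedge p^\star\omega^{n-1}=0$. Hence
\begin{equation}\label{Omega}
\Omega:=p^\star\omega^{n-1}\wedge\eta^{r-1}
=p^\star\omega^{n-1}\wedge\eta_V^{r-1}
\ \text{ is closed and positive, and }\ \eta\wedge\Omega=0 .
\end{equation}
The volume form $d\mu:=p^\star\omega^n\wedge\eta_V^{r-1}$ projects to a constant
multiple of $\omega^n$. For real functions $\phi,f$ on $P$ we have
\begin{equation}\label{grad}
i\partial\phi\wedge\dbar f\wedge\Omega
=\tfrac1n\langle\partial_H\phi,\partial_Hf\rangle_\omega\,d\mu ,
\end{equation}
where $\partial_H$ is the restriction of $\partial$ to horizontal vectors.

\subsection{Direct images and $L^2$ estimates}
The next two results are used only in Section 4. We keep the notation of Theorem
\ref{sub}. For almost every $t\in X$, the metric $h_{Y/X}$ is given by
$|u|^2(t)=\int_{Y_t}|u|^2_{h_L}$.

\begin{thm}[{\cite{BP08,PT18,HPS18}}]\label{PT}
If $\Theta_{h_L}(L)\geq0$, then $\log|\xi|^2$ is psh for every local holomorphic
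section $\xi$ of $\cE^\star$. Moreover, $\det h_{Y/X}$ is a singular metric on
the line bundle $\det\cE$, with positive curvature current on $X$.
\end{thm}

\begin{thm}[{\cite[Thm 5.1]{Dem82}}]\label{L2}
Let $M$ be a weakly pseudoconvex K\"ahler manifold. Let $L$ be a line bundle on
$M$ with a singular metric of curvature $T\geq0$, and let $T_\ac$ be the
absolutely continuous part of $T$. Let $U$ be a holomorphic section of $K_M+L$
and $\alpha$ a smooth $\dbar$-closed $(0,1)$-form. Then $\dbar f=\alpha\wedge U$
has a solution with
\[
\int_M|f|^2\leq\int_M|\alpha|^2_{T_\ac}|U|^2,
\]
provided that the right-hand side is finite.
\end{thm}

\noindent Here $|\alpha|^2_{T_\ac}$ is, at each point, the least $C$ such that
$i\bar\alpha\wedge\alpha\leq C\,T_\ac$.

\section{Proof of the main result}

\noindent Let $\cF$ be as in Theorem \ref{main}. A subsheaf
$\cG\subset\cF^\star$ of smaller rank gives a subsheaf
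$\wh\Sym^k\cG\subset\wh\Sym^k\cF^\star$ of smaller rank, whose slope is $k$ times
that of $\cG$. So $\cF^\star$ and $\cF$ are stable, and Theorem \ref{BS} applies.
We use the notation of Section 2.1, with $Z$ chosen so that $\pi$ is an
isomorphism over $X_0$.

\noindent By assumption $\O(1)$ has a positively curved singular metric. Over
$X_0$ we write it as $e^{-w}$ times the metric induced by $h$. Thus
$w\not\equiv-\infty$ is a quasi-psh function on $P$ with
\[
\eta+\ddc w\geq0 .
\]

\begin{lemma}\label{parallel}
The function $w$ is invariant under parallel transport along piecewise regular
paths in $X_0$.
\end{lemma}

\noindent We first deduce Theorem \ref{main}. The lemma and Theorem \ref{fol} are
proved afterwards.

\subsection{Lemma \ref{parallel} implies Theorem \ref{main}}
Fix $x\in X_0$ and put $V:=F_x$. Let $G\subset U(V)$ be the closure of the
holonomy group of $h$ at $x$.
\smallskip

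\noindent$\bullet$ \emph{There is a unit vector $v\in V$ such that
$\langle\Theta_h\,gv,gv\rangle=0$ for all $g\in G$.}

\noindent The upper semi-continuous function $w$ attains its maximum on $\P(V)$
at some point $[v]$. By Lemma \ref{parallel} this maximum is the same on all
fibers, so it is finite and it is the maximum of $w$ on $P$. The set of points
of $\P(V)$ where it is attained is closed and invariant under holonomy. Hence it
contains $y=[gv]$ for every $g\in G$.

\noindent Write $\eta=\ddc\varphi$ near $y$. The function $\varphi+w-w(y)$ is
psh, lies below $\varphi$, and equals $\varphi$ at $y$. So $\varphi$ satisfies
the mean value inequality on all small discs centered at $y$, which gives
$\eta(y)\geq0$. In particular $\eta_H(y)\geq0$. Since $\eta_H(y)$ has zero
trace, it vanishes.
\smallskip

\noindent$\bullet$ \emph{The representation of $G$ on $\Sym^kV$ is irreducible.}

\noindent Otherwise, the orthogonal projection onto a non-trivial invariant
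subspace of $\Sym^kV^\star$ extends to a parallel projector of $\Sym^kF^\star$.
This projector is holomorphic, so it extends across $Z$. It then splits the sheaf
$\wh\Sym^k\cF^\star$, which contradicts (ii).
\smallskip

\noindent$\bullet$ \emph{The curvature vanishes at $x$.}

\noindent Let $\xi\in T_{X,x}$ and consider the Hermitian endomorphism
$A:=-i\,\Theta_h(\xi,\bar\xi)$ of $V$. Since $k\geq2$, we can define a
$G$-invariant Hermitian form on $\Sym^kV\subset V^{\otimes k}$ by
\[
b(\sigma,\tau):=\int_G
\big\langle(A\otimes A\otimes\Id^{\otimes(k-2)})\,g\sigma,\,g\tau\big\rangle\,dg .
\]
By Schur's lemma, $b$ is $\lambda$ times the standard form for some constant
$\lambda$. Evaluating on $e^{\otimes k}$, we get
\[
\int_G\langle Age,ge\rangle^2\,dg=\lambda
\qquad\text{for every unit vector }e\in V .
\]
The choice $e=v$ gives $\lambda=0$. The integrand is continuous and
non-negative, so $\langle Ae,e\rangle=0$ for every $e$. Hence $A=0$.
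\smallskip

\noindent As $x$ and $\xi$ are arbitrary, $(F,h)$ is flat. It comes from a
unitary representation of $\pi_1(X_0)=\pi_1(X)$, so it is the restriction of a
Hermitian flat bundle on $X$. By reflexivity, this bundle is isomorphic to $\cF$.
\qed

\subsection{Proof of Lemma \ref{parallel}}
Put $\chi(s):=\log(1+e^s)$ and $f:=\chi(w)$. The function $f$ is non-negative and
locally bounded on $P$. Since $\chi$ is injective on $[-\infty,\infty)$, it is
enough to show that $f$ is invariant.
\smallskip

\noindent$\bullet$ \emph{We have $f\in W^{1,2}_{\rm loc}$ and
$\ddc f\wedge\Omega\geq0$.}

\noindent Locally, convolution writes $w$ as a decreasing limit of smooth
functions $w_\nu$ with $\ddc w_\nu\geq-\eta$. As $\chi$ is convex and
$0<\chi'<1$, we have
\[
\ddc\chi(w_\nu)\geq-\chi'(w_\nu)\,\eta .
\]
The right-hand side is locally bounded uniformly in $\nu$, and its product with
$\Omega$ is zero by \eqref{Omega}. In the limit, $f$ is quasi-psh and
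$\ddc f\wedge\Omega\geq0$. Finally, a locally bounded quasi-psh function belongs
to $W^{1,2}_{\rm loc}$.
\smallskip

\noindent$\bullet$ \emph{We have $f\in L^4(P,\mu)$.}

\noindent The function $u(v):=w([v])+\log|v|^2$, extended by $-\infty$ on the
zero section, is psh on the total space of $F$. On a small neighborhood $W$ of a
point of $X$, choose sections $s_1,\dots,s_r$ of $\cF$ and
$\sigma_1,\dots,\sigma_r$ of $\cF^\star$ such that the holomorphic function
$D:=\det\big(\sigma_i(s_j)\big)$ is not identically zero.

\noindent The psh function $(x,a)\mapsto u\big(\sum a_js_j(x)\big)$ on
$(W\setminus Z)\times\CC^r$ extends to $W\times\CC^r$. After shrinking $W$, it is
therefore bounded above for $|a|=1$. So for $v=\sum a_js_j(x)$ we have
\[
u(v)\leq\log|a|^2+C,\qquad
|D(x)|\,|a|\leq C\max_i|\sigma_i(v)|\leq C'|v| .
\]
The first inequality follows by homogeneity, the second is Cramer's rule, and the
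third comes from Theorem \ref{BS}. Thus $w\leq C''-\log|D|^2$ over $W$. The
assertion follows, because $\log|D|$ is locally in $L^4$ and $X$ is compact.
\smallskip

\noindent$\bullet$ \emph{We have $\partial_Hf=0$ almost everywhere.}

\noindent Since $\Omega$ is closed, Stokes' formula and \eqref{grad} give
\[
\int_P\langle\partial_H\phi,\partial_Hf\rangle\,d\mu
=-n\int_P\phi\,\ddc f\wedge\Omega\leq0
\]
for every smooth $\phi\geq0$ with compact support. By density, the left-hand side
is still non-positive for $\phi=\theta^2f$, where $\theta$ is a Lipschitz
function with compact support in $X_0$. The Cauchy-Schwarz inequality then yields
\begin{equation}\label{cacc}
\int_P\theta^2|\partial_Hf|^2\,d\mu\leq4\int_Pf^2|\partial\theta|^2\,d\mu .
\end{equation}
If $Z$ is empty, we take $\theta=1$. Otherwise, let $Z_\ep$ be the
$\ep$-neighborhood of $Z$. Its volume is $O(\ep^4)$. Indeed, by Lelong's lower
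bound for the volume of an analytic set in a ball, $Z$ is covered by
$O(\ep^{4-2n})$ balls of radius $\ep$. We take $\theta=0$ on $Z_{\ep/2}$ and
$\theta=1$ outside $Z_\ep$, with $|d\theta|\leq2/\ep$. The right-hand side of
\eqref{cacc} is then at most
\[
C\ep^{-2}\,\mathrm{Vol}(Z_\ep)^{1/2}
\Big(\int_{p^{-1}(Z_\ep)}f^4d\mu\Big)^{1/2}
\leq C'\Big(\int_{p^{-1}(Z_\ep)}f^4d\mu\Big)^{1/2},
\]
which tends to zero with $\ep$.
\smallskip

\noindent To conclude, consider a real vector field with compact support in
$X_0$, and let $\Phi_s$ be the flow of its horizontal lift. Since $f$ is real and
$\partial_Hf=0$, we have $f\circ\Phi_s=f$ almost everywhere. The value of a
quasi-psh function at a point is its essential upper limit there, so this
equality holds everywhere. Parallel transport along a piecewise regular path is a
finite composition of such maps $\Phi_s$. \qed

\subsection{Proof of Theorem \ref{fol}}
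As in \cite{CCP19}, we use the following algebraicity criterion.

\begin{thm}[{\cite{CP19}, \cite[Prop.~8.4]{Dr18}}]\label{alg}
Let $\cF$ be a foliation on a projective manifold $X$, and let $H$ be an ample
line bundle. If the leaves of $\cF$ are not algebraic, then for every $c>0$ there
are integers $i>cj>0$ such that $H^0(X,\wh\Sym^i\cF^\star\otimes H^j)\neq0$.
\end{thm}

\noindent Suppose that the leaves are not algebraic, and choose $\pi$ projective.
A section given by Theorem \ref{alg} is a non-zero morphism $\Sym^i\cF\to H^j$.
Its pull-back kills torsion, so it induces a non-zero morphism
$\Sym^iE\to\pi^\star H^j$, that is, a section of $\O(i)\otimes H^j$ on $\P(E)$.
Letting $j/i\to0$, we see that $\O(1)$ is pseudo-effective. A foliation is
saturated in $T_X$, hence reflexive, so Theorem \ref{main} shows that $\cF$ is
flat. This contradicts $c_2(\cF)\neq0$. \qed

\section{Proof of the subharmonicity theorem}

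\noindent This section is independent of the previous one. Bounding curvature by
means of the $L^2$ estimate is Berndtsson's idea \cite{Ber09}. Localizing with
weights $m|t-a|^2$ is a classical device, used for direct images in \cite{DNWZ}.

\subsection{A local statement}
We write $h:=h_{Y/X}$ and $T:=\Theta_{h_L}(L)$. By Theorem \ref{PT}, the
left-hand side of the inequality to be proved is a positive measure. So we may
discard the analytic set where $\cE$ is not locally free. We work on a small
coordinate ball $B\subset\CC^n$, with $\cE$ trivialized near $\overline B$. The
function $\psi:=-\log\det h$ is psh, and $h\geq C^{-1}\Id$ on $B$, again by
Theorem \ref{PT}. The entries of $h$ are integrable on $B$ by Fubini's theorem.

\noindent We may also assume that $\omega=i\sum dt_j\wedge d\bar t_j$. Indeed,
given $\delta>0$, we can choose $B$ and the coordinates so that $\omega$ lies
between $(1+\delta)^{-1}$ and $1+\delta$ times this flat form. The currents $T$
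and $\ddc\psi$ are positive. Hence changing the metric in the hypothesis, and
changing it back in the conclusion, costs only a factor which tends to $1$ as
$\delta\to0$.

\noindent With $\Delta:=\sum\partial^2/\partial t_j\partial\bar t_j$ and
$c:=n\ep_0$, we have to prove that
\begin{equation}\label{goal}
\Delta\psi\geq rc\quad\text{on }B .
\end{equation}
Let $\cH$ be the space of holomorphic maps $u:B\to\CC^r$ with
$\int_B|u|_h^2<\infty$. Through $u\mapsto U:=u\wedge dt_1\wedge\dots\wedge dt_n$,
it is the space of holomorphic $L^2$ sections of $K_Y+L$ on $p^{-1}(B)$. For
$m>0$ and $a\in B$ we set
\[
\gamma_m(t):=\Big(\frac m\pi\Big)^ne^{-m|t|^2},\qquad
\|u\|_a^2:=\int_B|u|_h^2\,\gamma_m(t-a)\,d\lambda(t),\qquad
c_m:=\frac{mc}{m+c},
\]
where $\lambda$ is the Lebesgue measure, and we define
\begin{equation}\label{psim}
\psi_m(a):=\sup_{u_1,\dots,u_r\in\cH\setminus\{0\}}
\log\frac{|\det(u_1(a),\dots,u_r(a))|^2}{\|u_1\|_a^2\cdots\|u_r\|_a^2}.
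\end{equation}
Since $h\geq C^{-1}\Id$, the theorems of Montel and Fatou show that the unit ball
of $\cH$ is compact for locally uniform convergence. Also, for fixed $m$, the
function $\log\|u\|_a$ is Lipschitz in $a$, uniformly in $u$. Hence the supremum
is finite and attained, and $\psi_m$ is continuous.

\begin{claim}\label{claim}
We have $\Delta\psi_m\geq rc_m$ on $B$.
\end{claim}

\noindent Let us see why this implies \eqref{goal}. Let $a$ be a Lebesgue point
of $h$ at which $h$ is finite and positive definite. Taking in \eqref{psim}
constant maps $u_i$ which form an $h(a)$-orthonormal basis, we get
$\liminf\psi_m(a)\geq\psi(a)$.

\noindent Conversely, let $B(a,\rho)\subset B$ be any ball, and put
$\kappa_m:=\int_{|t|<\rho}\gamma_m\,d\lambda$, which tends to $1$. By Hadamard's
inequality,
\[
\log|\det(u_1,\dots,u_r)|^2\leq\psi+\sum_i\log|u_i|_h^2
\]
almost everywhere. We integrate this against the probability measure
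$\kappa_m^{-1}\gamma_m(t-a)\,d\lambda$ on $B(a,\rho)$. The mean value inequality
on the left and Jensen's inequality on the right give
\[
\psi_m(a)\leq\sup_{B(a,\rho)}\psi-r\log\kappa_m .
\]
So the subharmonic functions $\psi_m$ are locally uniformly bounded above as
$m\to\infty$, and $\limsup\psi_m\leq\psi$. They converge to $\psi$ almost
everywhere, hence in $L^1_{\rm loc}$. Since $c_m\to c$, we obtain \eqref{goal}.

\subsection{Proof of Claim \ref{claim}}
We fix a point of $B$ and translate the coordinates so that it is the origin.

\begin{lemma}\label{dist}
For every $u\in\cH$ there are $v_1,\dots,v_n\in\cH$ such that
\[
m^2\sum_j\|\bar t_ju-v_j\|_0^2\leq(nm-c_m)\,\|u\|_0^2 .
\]
\end{lemma}

\begin{proof}
At almost every point of $p^{-1}(B)$, the map $dp$ is surjective and $T_\ac$
satisfies \eqref{hyp} pointwise. At such a point, as $T_\ac\geq0$, the kernel of
$dp$ has a complement $\Lambda$ which is $T_\ac$-orthogonal to it. Let $Q$ be the
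restriction of $T_\ac$ to $\Lambda\simeq\CC^n$, and let $q_j\geq0$ be its
eigenvalues. Then $T_\ac\geq p^\star Q$, and restricting \eqref{hyp} to $\Lambda$
gives $\sum q_j\geq c$. For $T':=T_\ac+m\,p^\star\omega$ it follows that
\[
m^2\sum_j|d\bar t_j|^2_{T'}\leq\sum_j\frac{m^2}{m+q_j}
=nm-\sum_j\frac{mq_j}{m+q_j}
\leq nm-\frac{m\sum q_j}{m+\sum q_j}\leq nm-c_m .
\]
We now solve $\dbar f_j=d\bar t_j\wedge U$ by Theorem \ref{L2}, on the weakly
pseudoconvex manifold $p^{-1}(B)$ and with the metric $h_Le^{-m|t|^2}$. The
holomorphic $L^2$ sections $\bar t_jU-f_j$ define the required $v_j$.
\end{proof}

\noindent For $u\neq0$ and $a$ near the origin, put
$u^a:=u-m\sum a_jv_j\in\cH$. Expanding $|t-a|^2$, we find
\[
\|u^a\|_a^2=e^{-m|a|^2}\|\Psi(a)\|_0^2,\qquad
\Psi(a):=e^{m\sum a_j\bar t_j}\,u^a .
\]
The map $\Psi$ is holomorphic in $a$, with values in the Hilbert space of $L^2$
sections. It satisfies $\Psi(0)=u$ and $\partial_j\Psi(0)=m(\bar t_ju-v_j)$. By
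Lemma \ref{dist}, at $a=0$ we have
\begin{equation}\label{lap}
\Delta_a\log\|u^a\|_a^2
\leq-nm+\frac{\sum_j\|\partial_j\Psi(0)\|_0^2}{\|u\|_0^2}\leq-c_m .
\end{equation}
Let $u_1,\dots,u_r$ realize the supremum $\psi_m(0)$. The function
\[
a\longmapsto\log|\det(u_1^a(a),\dots,u_r^a(a))|^2-\sum_i\log\|u_i^a\|_a^2
\]
is smooth near $0$, lies below $\psi_m$, and equals $\psi_m$ at $0$. Its first
term is pluriharmonic, so by \eqref{lap} its Laplacian at $0$ is at least $rc_m$.

\noindent This applies at every point of $B$. Thus for each $c'<rc_m$, the
continuous function $\psi_m-c'|a|^2/n$ satisfies the mean value inequality on
small spheres about every point. It is therefore subharmonic. This proves Claim
\ref{claim}, and Theorem \ref{sub} with it. \qed

\section{Comments on the hypotheses}\label{comments}

\begin{remark}
Theorem \ref{main} fails for $k=1$, as the following standard example shows. Let
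$S$ be a K3 surface and $\cF:=\Sym^2T_S$. A Ricci-flat metric on $S$ has holonomy
$SU(2)$, which acts irreducibly on $\Sym^2\CC^2$. So $\cF$ is stable, and
$c_1(\cF)=0$. The discriminant is a non-zero section of $\Sym^2\cF^\star$, so
$\O(1)$ is pseudo-effective. But $c_2(\cF)=4c_2(S)\neq0$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses the singular metric on $\O(1)$ only over
$X_0$. It is therefore enough to have a positively curved singular metric on
$\O(1)$ over the complement of an analytic subset of codimension at least two in
$X$. In particular, the choice of the model $\P(E)$ plays no role.
\end{remark}

\end{document}
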